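\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A counting proof of the lower bound for fire retainment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amir, Baldasso, Gerasimova, and Kozma showed that $o(n^{d-2})$ firefighters
at step $n$ are not enough for fire retainment on a Cayley graph with
polynomial growth of order $d$. We give a short proof from the definitions.
It consists of one double count and an induction on the radius, and needs no
isoperimetric inequality and no earlier result on fire containment.
The same counting lemma yields their lower bounds for direct products and
wreath products, and a containment bound valid for every growth rate.
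\end{abstract}

\maketitle

\section{Introduction}

Consider the following game on an infinite connected graph $G$, which goes back
to Hartnell~\cite{hartnell}. Finitely many vertices are burning at time zero.
In round $n$ a player protects up to $f(n)$ vertices that are not yet burning,
after which every unprotected neighbor of a burning vertex ignites. Write $U$
for the set of vertices that the fire never reaches. If, whatever the initial
fire, the player can make $U$ cofinite, then $G$ has the
\emph{$\{f(n)\}$-containment property}. The \emph{$\{f(n)\}$-retaining
property} of Mart\'{\i}nez-Pedroza and Prytu{\l}a~\cite{mpp} asks only that
$U$ can be made to grow at the same rate as $G$.

On a graph with polynomial growth of order $d\geq 2$, a constant multiple of
$n^{d-2}$ suffices for containment, and hence for retainment, by a theorem of
Dyer, Mart\'{\i}nez-Pedroza, and Thorne~\cite{dmt}. For Cayley graphs, Amir,
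Baldasso, and Kozma~\cite{abk} showed that $o(n^{d-2})$ does not suffice for
containment, as Develin and Hartke~\cite{dh} had conjectured for $\Z^d$.
Amir, Baldasso, Gerasimova, and Kozma~\cite[Theorem~1.3]{abgk} then showed that
it does not suffice for retainment either. The purpose of this note is to give
a simpler proof of their theorem, which we obtain with an explicit bound on the
saved set. Throughout, we write
\[
  g(n)=f(1)+\dots+f(n).
\]

\begin{theo}\label{t:main}
Suppose that a Cayley graph $G$ has polynomial growth of order $d>1$, and that
$f(n)=o(n^{d-2})$. Then the $\{f(n)\}$-retaining property fails for $G$.
More precisely, if the initial fire is a large enough ball $B_R$, then every
strategy satisfies
\begin{equation}\label{eq:main}
  |U\cap B_n|\leq C\,n\,g(6n)=o(n^d) \qquad (n>R),
\end{equation}
where $C$ depends only on $G$.
\end{theo}

Nothing is lost by excluding $d=1$. In that case no sequence of positive
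integers is $o(n^{d-2})$, and if zero values are admitted the assertion is
false, since one protected vertex saves a half-line of $\Z$.

The proof in~\cite{abgk}, the only earlier one we know of, has three parts.
The argument of~\cite{abk}, which rests on the isoperimetric inequality for
groups, shows that at least $cn^d$ vertices burn by time $n$. A Poincar\'e
inequality then supplies a second isoperimetric inequality, relative to a ball.
Finally, a pigeonhole argument finds a time at which much of the boundary of
the fire is protected.

Here a single inequality replaces all three parts. If $p(r)$ is the proportion
of $B_r$ that is not burning at time $3r$, then counting pairs of vertices gives
\[
  \bigl(1-p(r)\bigr)\,p(2r)=o(1),
\]
uniformly over all initial fires and strategies. So a fire that holds half of a
large ball goes on to take nearly all of the ball of twice the radius, and this
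repeats forever.

The counting device is classical: one translates a set by a word, a letter at a
time, and sums over the elements of a ball. It is used by Babai and
Szegedy~\cite{bs} and by Coulhon and Saloff-Coste~\cite{csc}, and it underlies
the Poincar\'e inequalities in~\cite{kleiner} and~\cite[Appendix~A]{abgk}.
Weighing the burning part of a ball against the unburnt part is an idea
of~\cite{abgk}, where the fire is also followed along unprotected paths in the
case of product groups. Our contribution is to apply the count to the moving
fire rather than to a fixed set, and to do so with two different radii, so that
the conclusion at one scale is the hypothesis at the next. For the related
static problem of separating a group by a set of small growth, see Bensaid,
Genevois, and Tessera~\cite{bgt}.

\bigskip

Theorem~\ref{t:main} is proved in full in Section~\ref{s:main}.
Section~\ref{s:further}, which is not needed for it, gives two further uses of
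the counting lemma. The first makes no assumption on the type of growth.

\begin{theo}\label{t:containment}
Let $G$ be an infinite Cayley graph, and let $R\geq1$ be such that
$8n\,g(4n)\leq |B_n|$ for all $n\geq R$. If the initial fire is $B_R$, then
under every strategy at least $\frac12|B_{\lfloor n/4\rfloor}|$ vertices are
burning at time $n$. In particular, $\{f(n)\}$-containment fails.
\end{theo}

In the other direction, $f(n)=|B_{2n}|$ always gives containment, as the player
can eventually protect a whole sphere around the fire in one round. Sharp growth
exponents for containment were found by Lehner~\cite{lehner} for groups of
exponential growth, and by Amir and Yang~\cite{ay} for certain groups of
intermediate growth. For the first Grigorchuk group, Erschler and
Zheng~\cite{ez} proved that $\log\log|B_n|/\log n\to\alpha_0\approx0.7674$.
Theorem~\ref{t:containment} therefore rules out containment there with
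$f(n)=O(\exp(n^\beta))$ for every $\beta<\alpha_0$. This answers negatively the
question in~\cite[Section~1]{abk} of whether $1/2$ is the right exponent.

The second use is a common proof of the remaining lower-bound theorems
of~\cite{abgk}.

\begin{theo}\label{t:products}
\textnormal{(\cite[Theorems 1.4, 1.7, and 1.8]{abgk})}
Let $G$ and $H$ be finitely generated groups. The $\{f(n)\}$-retaining property
fails for $\Gamma$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\Gamma=G\times H$, where $G$ grows exponentially and $H$
  subexponentially, and $g(10n)=o(|B^H_n|)$.
\item[(ii)] $\Gamma=G\times H$, where both factors grow exponentially, and
  $f(n)\leq e^{o(n)}$.
\item[(iii)] $\Gamma=H\wr G$, where $G$ is infinite and $H$ is nontrivial, and
  $f(n)\leq e^{o(n)}$.
\end{enumerate}
\end{theo}

\section{Notation and preliminaries}\label{s:notation}

The Cayley graph of a group $G$ with finite symmetric generating set $S$ joins
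$x$ to $xs$ for all $x\in G$ and $s\in S$. We write $B_r$, or $B^G_r$, for the
ball of radius $r$ around the identity $e$, and put $v(r)=|B_r|$. Polynomial
growth of order $d$ means that $v(r)/r^d$ stays between two positive constants
for $r\geq1$. A direct product is given the union of the generating sets of its
factors.

Fix an initial fire $F_0$ and a strategy that protects at most $f(n)$ vertices
in round $n$, where the $f(n)$ are non-negative integers. Let $F_n$ and $P_n$ be
the sets of burning and of protected vertices after round $n$. Both increase
with $n$, and
\begin{equation}\label{eq:rules}
  F_n=F_{n-1}\cup(F_{n-1}S\setminus P_n),\qquad |P_n|\leq g(n).
\end{equation}
The saved set is $U=G\setminus\bigcup_n F_n$. The strategy is \emph{retaining}
if there is an integer $C\geq1$ with
\begin{equation}\label{eq:retaining}
  v(n)\leq C\,|U\cap B_{Cn}|+C\qquad\text{for all } n,
\end{equation}
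and the $\{f(n)\}$-retaining property means that every finite $F_0$ admits such
a strategy.

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We start by showing that a right translate of the fire soon burns, apart from a
few vertices. This holds on any Cayley graph, for any initial fire and any
strategy.

\begin{lemma}\label{l:translate}
Let $t,m\geq0$ be integers and let $w\in B_m$. At most $m\,g(t+m)$ vertices
$x\in F_t$ satisfy $xw\notin F_{t+m}$.
\end{lemma}

\begin{proof}
Write $w=s_1\cdots s_\ell$ with $s_i\in S$ and $\ell\leq m$. If $x\in F_t$ and
none of the vertices $xs_1\cdots s_i$, $1\leq i\leq\ell$, lies in $P_{t+m}$,
then by~\eqref{eq:rules} the $i$th of them is burning at time $t+i$, and so
$xw\in F_{t+m}$. Every exceptional $x$ therefore belongs to one of the $\ell$
sets $P_{t+m}(s_1\cdots s_i)^{-1}$, each of size at most $g(t+m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
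For $r\geq1$, let $p(r)=|B_r\setminus F_{3r}|/v(r)$. We count the pairs
\[
  (x,y)\in(B_r\cap F_{3r})\times(B_{2r}\setminus F_{6r}).
\]
Their number is $(1-p(r))\,v(r)\cdot p(2r)\,v(2r)$. Each has the form $(x,xw)$
with $w\in B_{3r}$, and by Lemma~\ref{l:translate} with $t=m=3r$, each $w$ occurs
in at most $3r\,g(6r)$ pairs. Hence
\begin{equation}\label{eq:recursion}
  \bigl(1-p(r)\bigr)\,p(2r)\leq\varepsilon(r),
  \qquad\text{where}\quad
  \varepsilon(r)=\frac{3r\,g(6r)\,v(3r)}{v(r)\,v(2r)}.
\end{equation}

The function $\varepsilon$ depends only on $G$ and $f$. Since $d>1$, we have
$g(r)=o(r^{d-1})$, and thus $\varepsilon(r)\to0$. Take any $R\geq1$ such that
$\varepsilon(r)\leq\frac14$ for all $r\geq R$, and let $F_0=B_R$. Then $p(R)=0$.
For $r\geq R$, \eqref{eq:recursion} shows that
\begin{equation}\label{eq:step}
  p(r)\leq\tfrac12
  \quad\Longrightarrow\quad
  p(2r)\leq2\varepsilon(r)\leq\tfrac12 .
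\end{equation}
By induction, $p(2r)\leq2\varepsilon(r)$ for all $r\in\{R,2R,4R,\dots\}$.
Given $n>R$, choose such an $r$ with $r<n\leq2r$. Then
\[
  |U\cap B_n|\leq p(2r)\,v(2r)\leq 6r\,g(6r)\,\frac{v(3r)}{v(r)}
  \leq C\,n\,g(6n)=o(n^d),
\]
with $C=6\sup_{k\geq1} v(3k)/v(k)<\infty$. This is~\eqref{eq:main}, and it is
incompatible with~\eqref{eq:retaining}.
\end{proof}

\section{Proofs of Theorems~\ref{t:containment} and~\ref{t:products}}
\label{s:further}

If we only ask for the size of the fire, and not for its location, the ratio
$v(3r)/v(r)$ drops out of the argument.

\begin{proof}[Proof of Theorem~\ref{t:containment}]
For $r\geq R$, count the pairs $(x,w)\in F_{2r}\times B_{2r}$ with
$xw\notin F_{4r}$. Each $x$ occurs in at least $v(2r)-|F_{4r}|$ of them, and by
Lemma~\ref{l:translate} each $w$ occurs in at most $2r\,g(4r)\leq\frac14v(r)$.
Thus
\[
  |F_{2r}|\,\bigl(v(2r)-|F_{4r}|\bigr)\leq\tfrac14\,v(r)\,v(2r),
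\]
and $|F_{2r}|\geq\frac12v(r)$ implies $|F_{4r}|\geq\frac12v(2r)$. As $F_0=B_R$,
induction gives $|F_{2r}|\geq\frac12v(r)$ for all $r\in\{R,2R,4R,\dots\}$.
For $n\geq2R$ the theorem follows by choosing such an $r$ with $2r\leq n<4r$,
and for $n<2R$ it follows from $B_R\subset F_n$.
\end{proof}

For Theorem~\ref{t:products} we join a burning vertex to a saved one by a random
route with four legs, and apply Lemma~\ref{l:translate} to each leg. As
in~\cite{abgk}, the routes use fibers in a direct product and distant lamps in a
wreath product. Recall that $H\wr G=(\bigoplus_G H)\rtimes G$, where $G$ acts by
left translation on the \emph{lamp configurations}, that is, on the finitely
supported functions $G\to H$.

\begin{proof}[Proof of Theorem~\ref{t:products}]
Balls without a superscript are taken in $\Gamma$. We first choose, for each
$n$, sets $K,L\subset B_{O(n)}$ such that
\begin{equation}\label{eq:commute}
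  zkz^{-1}\text{ commutes with } l
  \qquad\text{for all } z\in B_{2n},\ k\in K,\ l\in L.
\end{equation}
In cases (i) and (ii), take $K=B^G_n\times\{e\}$ and $L=\{e\}\times B^H_{3n}$.

In case (iii), fix $h\in H\setminus\{e\}$ and an integer $M\geq2$ such that the
projection $\Gamma\to G$ maps $B_{2n}$ into $B^G_{(M-1)n}$ for all $n$. Since $G$
is infinite, it contains a geodesic $e=\gamma_0,\gamma_1,\dots,\gamma_{Mn+n}$.
Let $K$ and $L$ consist of the $\{e,h\}$-valued lamp configurations supported in
$\{\gamma_1,\dots,\gamma_n\}$ and in $\{\gamma_{Mn+1},\dots,\gamma_{Mn+n}\}$,
respectively. Then $|K|=|L|=2^n$. Their elements have length $O(n)$, since each
is produced by walking along the geodesic, switching lamps on the way, and
walking back. Conjugation by $z$ translates the support of a configuration by the
projection of $z$. So $zkz^{-1}$ is supported in $B^G_{Mn}$, while $l$ is
supported outside this ball, and~\eqref{eq:commute} follows.

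In all three cases $|K|$ is exponentially large in $n$, so $\Gamma$ has
exponential growth, while $g(n)\leq e^{o(n)}$. Theorem~\ref{t:containment}
therefore applies with some $R$. Let $F_0=B_R$, and suppose that some strategy is
retaining. By Theorem~\ref{t:containment} and~\eqref{eq:retaining}, the subsets
\[
  A=F_{n-R}\qquad\text{and}\qquad D=U\cap B_n
\]
of $B_n$ each have at least $e^{cn}$ elements, for some $c>0$ and all large $n$.

Choose $a\in A$, $k\in K$, $l\in L$, and $b\in D$ uniformly and independently.
By~\eqref{eq:commute}, $q=(b^{-1}a)k(b^{-1}a)^{-1}$ commutes with $l$. Define
\[
  x_0=a,\qquad x_1=ak,\qquad x_2=bql=blq,\qquad x_3=bl,\qquad x_4=b.
\]
The increments $w_i=x_{i-1}^{-1}x_i$ are
\[
  w_1=k,\qquad w_2=a^{-1}bl,\qquad w_3=q^{-1},\qquad w_4=l^{-1}.
\]
They lie in $B_m$ for a deterministic integer $m$ with $n\leq m=O(n)$. For direct
products we take $m=5n$. Since $x_0\in F_m$ and $x_4\notin F_{5m}$, at least one
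of the events
\[
  E_i=\{x_{i-1}\in F_{im},\ x_i\notin F_{(i+1)m}\},\qquad 1\leq i\leq4,
\]
must occur. We reach a contradiction by showing that each has probability $o(1)$.

For $i=1,2,3,4$, condition on all the variables except $a$, $k$, $l$, $b$,
respectively. This fixes $w_i$, and $x_{i-1}$ is an injective function of the
remaining variable. By Lemma~\ref{l:translate}, the four probabilities are at
most
\[
  \frac{m\,g(5m)}{|A|},\qquad\frac{m\,g(5m)}{|K|},\qquad
  \frac{m\,g(5m)}{|L|},\qquad\frac{m\,g(5m)}{|D|}.
\]
The numerator is subexponential in $n$, and every denominator is exponentially
large, except for $|L|$ in case (i).

It remains to bound $\Prob(E_3)$ in case (i). There $q\in G\times\{e\}$, so $x_2$
and $x_3$ are joined by a path of length at most $m$ inside the fiber
$bl(G\times\{e\})$. If $E_3$ occurs, then by~\eqref{eq:rules} this path meets
$P_{4m}$. For fixed $b$, distinct $l\in L$ give disjoint fibers, and hence
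\[
  \Prob(E_3)\leq\frac{g(4m)}{|L|}\leq\frac{g(30n)}{|B^H_{3n}|}=o(1). \qedhere
\]
\end{proof}

\end{document}
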